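\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{fullpage,booktabs,enumitem,xspace}
\usepackage{thm-restate}
\usepackage[linesnumbered,ruled,lined,noend]{algorithm2e}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\reg}{Reg}
\DeclareMathOperator{\ureg}{UReg}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vU}{\bm{U}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vG}{\bm{G}}
\newcommand{\vv}{\bm{v}}
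\newcommand{\va}{\bm{a}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vth}{\bm{\theta}}
\newcommand{\vd}{\bm{\delta}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\range}[1]{[\![#1]\!]}
\newcommand{\algo}{\texttt{SR-OFTRL}\xspace}

\title{Optimal Constant Regret for General Convex Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uncoupled learning dynamics that keep every player's regret bounded for all time have recently been found for finite games. For general \emph{convex games}, in which utilities are smooth and concave and strategy sets are arbitrary convex compact sets, the known guarantees still grow with the number of repetitions $T$, as in the $O(nd\log T)$ bound of Farina et al.\ (2022). We remove this growth. In any $n$-player convex game with $L$-smooth utilities, gradients bounded by $B$, and strategies in $\R^d$ of $\ell_1$ norm at most $\|\cX\|_1$, our dynamics guarantee each player regret at most
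\[
4B\|\cX\|_1+96\,nL\|\cX\|_1^2\log(2d)
\]
at every horizon. We also prove that this is optimal up to a constant factor, jointly in all five parameters, whenever $n\ge2$ and $d\ge(nL\|\cX\|_1/B)^{2+\varepsilon}$ for a fixed $\varepsilon>0$. The lower bound holds even for randomized players who share all their observations. Our algorithm is optimistic follow-the-regularized-leader with two learning rates: a fixed one for the prediction, and one for the cumulative utility that decreases when the regret becomes very negative. It works with any norm and any bounded strongly convex regularizer, and it can be adapted to guarantee $O(\sqrt T)$ regret against adversarial utilities.
\end{abstract}

\section{Introduction}

\emph{Regret minimization} connects individual learning to equilibrium. If each player of a repeated game has regret at most $r$ after $T$ rounds, the empirical distribution of play is an $(r/T)$-approximate coarse correlated equilibrium. Against an adversary, regret of order $\sqrt T$ is unavoidable. In \emph{self-play}, however, a player's utilities are generated by other learners, and \citet{DDK11} showed in zero-sum games that much smaller regret is then possible.

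For finite general-sum games, the dependence on $T$ is now settled. It fell from $T^{1/4}$ \citep{SALS15} to polylogarithmic \citep{DFG21} and recently to a constant \citep{LFO26,ALM26,SP26,HL26}. The constant bounds are proved for mixed strategies over finitely many actions and multilinear utilities. Models such as Cournot competition and splittable routing have continuous strategy sets and nonlinear utilities. For the class of \emph{convex games}, which contains all of these, \citet{FALLKS22} gave uncoupled dynamics (\texttt{LRL-OFTRL}) with
\begin{equation}\label{eq:old}
\reg_i^T\le 12B\|\cX\|_1+256(d+1)\max\{nL\|\cX\|_1^2,\,2B\|\cX\|_1\}\log T .
\end{equation}
Here $n$ is the number of players, $d$ and $\|\cX\|_1$ bound the dimension and the $\ell_1$ norm of their strategies, and $B$ and $L$ bound the size and the Lipschitz constant of their utility gradients. To our knowledge, no horizon-independent bound is known in this generality, and no lower bound says which of the remaining factors are needed. This leads to the question we study.
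\begin{equation}\tag{$\clubsuit$}\label{qst}
\parbox{0.8\textwidth}{\centering\itshape Can uncoupled dynamics achieve constant regret in every convex game, and if so, what is the best possible constant?}
\end{equation}

\subsection{Our Contributions}

We answer the first part of \eqref{qst} with an algorithm that we call \emph{split-rate optimistic follow the regularized leader} (\algo).

\begin{theorem}[Detailed version in Theorem~\ref{thm:main}]\label{thm:intro-upper}
If all players of a convex game use \algo, then at every horizon each has regret $O(B\|\cX\|_1+nL\|\cX\|_1^2\log(2d))$. The algorithm can be adapted to also guarantee $O(\sqrt T)$ regret against adversarial utilities.
\end{theorem}

The hypotheses are exactly those of \eqref{eq:old}. The factor $\log T$ disappears, and the dependence on the dimension improves from linear to logarithmic. In high dimension no further improvement is possible.

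\begin{theorem}[Detailed version in Theorem~\ref{thm:lower}]\label{thm:intro-lower}
Fix $\varepsilon>0$, and let $n\ge2$ and $d\ge(nL\|\cX\|_1/B)^{2+\varepsilon}$. For every learning procedure, even a randomized and centralized one, there is a convex game in which the largest individual regret is $\Omega(B\|\cX\|_1+nL\|\cX\|_1^2\log(2d))$ in expectation for all large $T$.
\end{theorem}

Table~\ref{tab:results} compares these results with earlier ones. In normal-form games, where $B=L=\|\cX\|_1=1$, our algorithm also recovers the best known bound $O(\sqrt n\log d)$ (Corollary~\ref{cor:nfg}). Theorem~\ref{thm:intro-lower} shows that this $\sqrt n$ cannot be extended to general convex games with the same parameters. We do not determine the optimal regret when $d$ is below the threshold of Theorem~\ref{thm:intro-lower}.

The upper bound rests on a property of a single learner. Against \emph{any} utility sequence, both the regret and the second-order path length of \algo are bounded by a constant plus a multiple of the variation of the utilities (Proposition~\ref{prop:regret} and Theorem~\ref{thm:path}). In a smooth game, utility variation is in turn bounded by path length, so both stay bounded. To obtain this property, we divide the cumulative utility in optimistic FTRL by a counter $\beta$ and leave the prediction undivided. The movement caused by the cumulative utility is then paid for by a decrease in regret, at an exchange rate of about $1/\beta^2$. The counter grows in proportion to the negative regret, so the total behaves like the convergent series $\sum_\beta\beta^{-2}$.

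For the lower bound, two teams of players must uncover a long sequence of hidden directions, one at a time. Each team's position determines the direction along which the other team is paid. Every discovery costs a fixed amount of regret, and ceasing to make discoveries costs a small amount in every round.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
\bf Method & \bf Applies to & \bf Regret bound\\
\midrule
OMWU \citep{DFG21} & Finite games & $O(n\log d\log^4T)$\\
Cautious optimism \citep{SPF25a} & Finite games & $O(n\log^2d\log T)$\\
ECHO-OFTRL \citep{LFO26} & Finite games & $O(n^{21}\log^4d)$\\
HOOD \citep{ALM26} & Finite games & $O(n^3\log^2d)$\\
MORM \citep{SP26} & Finite games & $O(\sqrt n\log d)$\\
CAOH \citep{HL26} & Finite games & $O(\sqrt n\log d)$\\
\algo\ \textbf{[This paper]} & Finite games & $O(\sqrt n\log d)$\\
\midrule
OFTRL / OMD \citep{SALS15} & Convex games & $O(\sqrt n\,\mathfrak{R}\,T^{1/4})$\\
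\texttt{LRL-OFTRL} \citep{FALLKS22} & Convex games & $O(nd\|\cX\|_1^2\log T)$\\
\algo\ \textbf{[This paper]} & Convex games & $O(n\|\cX\|_1^2\log d)$\\
Lower bound \textbf{[This paper]} & Convex games, large $d$ & $\Omega(n\|\cX\|_1^2\log d)$\\
\bottomrule
\end{tabular}
\caption{Individual external regret under self-play. The dependence on $B$ and $L$ is omitted, and $\mathfrak R$ depends on the regularizer.}
\label{tab:results}
\end{table}

\subsection{Further Related Work}

Optimistic learning goes back to \citet{CYL12} and \citet{RS13}, and \citet{SALS15} developed its use in general games. Deriving individual regret bounds from second-order path lengths is the approach of \citet{AFKLLS22} and \citet{FALLKS22}, and our passage from one learner to self-play follows theirs.

Both ingredients of our algorithm have precedents. Slowing down a player whose regret is very negative is the \emph{cautious optimism} principle of \citet{SPF25a,SPF25b}, who obtain $O(\log T)$ regret for a broad family of regularizers. \citet{HL26} use this principle to obtain constant regret with the entropic regularizer, in a form that also covers $0/1$-polyhedral games efficiently. In these works one rate multiplies both the cumulative utility and the prediction. Separate rates for the two were used by \citet{HACM22} to handle noise in variationally stable games. Closest in spirit to our method is MORM \citep{SP26}, whose optimistic correction keeps a fixed strength while its response to very negative cumulative regrets becomes less sensitive. Its analysis uses a potential tailored to the simplex and multiplicative stability. Our schedule and path-length argument need only strong convexity. The use of an information distance between product distributions in Corollary~\ref{cor:nfg} also follows \citet{SP26}.

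In continuous games, constant regret was known under variational stability \citep{HAM21}. Uncoupled clairvoyant dynamics attain it on a subsequence of the iterates \citep{PSS22,FKLL22}. In finite games, optimistic Hedge with a suitable fixed rate has bounded regret \citep{Ha26}, but the bound can be exponential in the size of the game \citep{DEEK26}.

The closest lower bound is that of \citet{Tsu26}, who proves that deterministic dynamics incur regret $\Omega(\log d)$ in $d\times d$ zero-sum games. Our bound concerns a larger class of games, allows randomization, and captures the factor $nL$. Hiding a chain of random directions is a standard method in oracle complexity \citep{NY83,WS16,CDHS20}. We also use a variant of the fact that random sign polytopes contain a large cube \citep{GH02,LPRT05}, which we prove directly.

\section{No-Regret Learning and Convex Games}

This section fixes the class of games and the learning model.

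\paragraph{Notation} We write $\range{n}\defeq\{1,\dots,n\}$ and $[z]^+\defeq\max\{z,0\}$. The $r$-th coordinate of a strategy $\vx$ is $\vx[r]$. The dual of a norm $\|\cdot\|$ is $\|\cdot\|_*$. Logarithms are natural unless a base is shown.

\subsection{Convex Games}

Each player $i\in\range n$ has a nonempty convex compact strategy set $\cX_i\subseteq\R^{d_i}$, with $d_i\le d$, and a continuously differentiable utility $u_i:\prod_j\cX_j\to\R$. Each space $\R^{d_i}$ carries a norm, which we denote by $\|\cdot\|$.

\begin{assumption}[Convex games]\label{ass:game}
There are $B,L>0$ such that, for every player $i$ and all joint profiles $\vx,\vx'$:
\begin{enumerate}[nosep]
\item (Concavity) $u_i(\cdot,\vx_{-i})$ is concave;
\item (Bounded gradients) $\|\nabla_{\vx_i}u_i(\vx)\|_*\le B$;
\item ($L$-smoothness) $\|\nabla_{\vx_i}u_i(\vx)-\nabla_{\vx_i}u_i(\vx')\|_*\le L\sum_{j=1}^n\|\vx_j-\vx_j'\|$.
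\end{enumerate}
\end{assumption}

For the $\ell_1$ norm this is the assumption of \citet{FALLKS22}. In that case we write $\|\cX\|_1\defeq\max_i\max_{\vx\in\cX_i}\|\vx\|_1$, which we take to be positive.

\subsection{Online Linear Optimization and No-Regret Learning}

In round $t$ a learner picks $\vx^{(t)}\in\cX$ and then observes a utility vector $\vu^{(t)}$. Its \emph{regret}, which may be negative, is
\[
\reg^T\defeq\max_{\vx\in\cX}\sum_{t=1}^T\langle\vu^{(t)},\vx-\vx^{(t)}\rangle .
\]
In a game, player $i$ observes $\vu_i^{(t)}\defeq\nabla_{\vx_i}u_i(\vx^{(t)})$. Concavity shows that $\reg_i^T$ dominates the regret measured in the actual utilities:
\[
\ureg_i^T\defeq\max_{\vx_i\in\cX_i}\sum_{t=1}^T\Big(u_i(\vx_i,\vx_{-i}^{(t)})-u_i(\vx^{(t)})\Big)\le\reg_i^T .
\]
We prove upper bounds for $\reg_i^T$ and lower bounds for $\ureg_i^T$, so each result holds for both notions.

\paragraph{Uncoupled and Centralized Dynamics} Our dynamics are deterministic and \emph{uncoupled}: apart from the numerical parameters used for tuning, a player uses only its own strategy set and its own observations. Our lower bound applies to every \emph{centralized procedure}. Such a procedure knows the strategy sets, $B$ and $L$. It chooses the joint profile $\vx^{(t)}$ as a measurable function of a random seed and of the values $u_i(\vx^{(s)})$ and gradients $\vu_i^{(s)}$ of all players in all rounds $s<t$.

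\section{Constant Regret in Convex Games}\label{sec:upper}

We now present \algo and its guarantees. The proofs are in Appendix~\ref{app:upper}.

\subsection{Setup}

We first consider one player and drop the player index. Fix $\Omega>0$ and a continuous regularizer $\psi:\cX\to[0,\Omega]$ that is $1$-strongly convex, meaning that
\[
\psi(\lambda\vx'+(1-\lambda)\vx)\le\lambda\psi(\vx')+(1-\lambda)\psi(\vx)-\tfrac12\lambda(1-\lambda)\|\vx'-\vx\|^2
\]
for all $\vx,\vx'\in\cX$ and $\lambda\in[0,1]$. Taking $\lambda=1/2$ gives $\diam(\cX)^2\le8\Omega$. Letting $\lambda\to0$ shows that if $\vx$ maximizes $\langle\vth,\cdot\rangle-\psi$ over $\cX$, then
\begin{equation}\label{eq:sc}
\psi(\vx')-\psi(\vx)-\langle\vth,\vx'-\vx\rangle\ge\tfrac12\|\vx'-\vx\|^2\qquad\text{for all }\vx'\in\cX .
\end{equation}
The utility vectors are arbitrary subject to $\|\vu^{(t)}\|_*\le B$. We let $W$ be any upper bound on $B\diam(\cX)$, so that $|\langle\vu^{(t)},\vx-\vx'\rangle|\le W$ for all $\vx,\vx'\in\cX$. In a game, each player has its own regularizer, and $\Omega$ and $W$ are common bounds.

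\subsection{Overview of Our Algorithm}

Algorithm~\ref{alg:main} applies the rate $\eta$ to the most recent utility and the rate $\eta/\beta^{(t)}$ to the cumulative utility. The counter starts at $1=2^0$, where the update is ordinary optimistic FTRL. It rests at a power of two until the regret falls below $-2\Omega\beta^{(t)}/\eta$, and then climbs to the next power of two in unit steps. The threshold ensures that the negative regret pays for the stronger regularization. The gradual climb avoids the jump in strategy that an immediate doubling could cause.

\begin{algorithm}[ht]
\caption{Split-Rate Optimistic FTRL (\algo)}\label{alg:main}
\DontPrintSemicolon
\KwData{Learning rate $\eta>0$, regularizer $\psi:\cX\to[0,\Omega]$}
Set $\vU^{(1)},\vu^{(0)}\gets\bm0$ and $\beta^{(1)}\gets1$\;
\For{$t=1,2,\dots$}{
Set $\vth^{(t)}\gets\eta\,\vU^{(t)}/\beta^{(t)}+\eta\,\vu^{(t-1)}$\;
Play $\vx^{(t)}\gets\argmax_{\vx\in\cX}\{\langle\vth^{(t)},\vx\rangle-\psi(\vx)\}$\;
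Observe $\vu^{(t)}$ and set $\vU^{(t+1)}\gets\vU^{(t)}+\vu^{(t)}$\;
\eIf{$\beta^{(t)}$ is a power of two and $\eta\reg^t\ge-2\Omega\beta^{(t)}$}{
Set $\beta^{(t+1)}\gets\beta^{(t)}$\;}{
Set $\beta^{(t+1)}\gets\beta^{(t)}+1$\;}
}
\end{algorithm}

The test need not be exact. All our proofs allow $\reg^t$ to be replaced in it by any estimate $\widehat{\reg}{}^t$ with
\begin{equation}\label{eq:tol}
-\Omega\le\eta\big(\widehat{\reg}{}^t-\reg^t\big)\le\Omega\beta^{(t)} .
\end{equation}

\subsection{Regret Analysis}

The results of this subsection hold for every $\eta>0$ and every utility sequence. They are stated in terms of
\[
Z^T\defeq\Omega+\eta W+\eta^2\sum_{t=1}^{T-1}\|\vu^{(t+1)}-\vu^{(t)}\|_*^2 .
\]
First, the usual optimistic regret bound holds no matter how large the counter becomes, and the counter keeps up with the negative regret.

\begin{restatable}[Two-sided regret bound]{proposition}{propregret}\label{prop:regret}
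For every $T\in\N$,
\[
-3(\Omega+\eta W)\,\beta^{(T+1)}\le\eta\reg^T\le Z^T .
\]
\end{restatable}

To study the movement of the iterates, define
\[
D^{(t)}\defeq\psi(\vx^{(t+1)})-\psi(\vx^{(t)})-\langle\vth^{(t)},\vx^{(t+1)}-\vx^{(t)}\rangle,
\qquad
A^{(t)}\defeq\eta\sum_{s=1}^t\langle\vu^{(s)},\vx^{(s)}-\vx^{(t+1)}\rangle,
\]
with $A^{(0)}\defeq0$. By \eqref{eq:sc}, $D^{(t)}\ge\frac12\|\vx^{(t+1)}-\vx^{(t)}\|^2$. The quantity $A^{(t)}$ is the learner's scaled advantage, so far, over the strategy it is about to play. The next lemma is where the two rates matter.

\begin{restatable}{lemma}{lemstep}\label{lem:step}
For every $t\in\N$,
\begin{align*}
D^{(t)}\le{}&\frac{\psi(\vx^{(t+1)})-\psi(\vx^{(t)})}{\beta^{(t)}}
+\frac{1+\beta^{(t+1)}-\beta^{(t)}}{\beta^{(t)}\beta^{(t+1)}}\big(A^{(t)}-A^{(t-1)}\big)\\
&+\eta\langle\vu^{(t)}-\vu^{(t-1)},\vx^{(t+1)}-\vx^{(t)}\rangle .
\end{align*}
\end{restatable}

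The increments of $A^{(t)}$ have weight of order $1/\beta^2$, whereas Proposition~\ref{prop:regret} implies that $A^{(t)}$ is at most of order $\beta$. Summation by parts therefore gives a bound with no explicit dependence on $T$.

\begin{restatable}[Path length of one learner]{theorem}{thmpath}\label{thm:path}
For every $T\in\N$,
\[
\frac12\sum_{t=1}^T\|\vx^{(t+1)}-\vx^{(t)}\|^2\le\sum_{t=1}^TD^{(t)}\le56\,Z^T .
\]
\end{restatable}

\subsection{Main Result}

Under self-play, smoothness bounds the variation term of $Z_i^T$ by the players' path lengths. Together with Theorem~\ref{thm:path}, this gives constant regret in any geometry.

\begin{restatable}[General norms]{theorem}{thmgeneral}\label{thm:general}
Suppose that Assumption~\ref{ass:game} holds and all players follow \algo with $\eta\le\frac1{16nL}$. Then for every player $i$ and every $T\in\N$ we have $Z_i^T\le2(\Omega+\eta W)$, and hence
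\[
\reg_i^T\le\frac{2\Omega}{\eta}+2W,
\qquad
\sum_{t=1}^T\|\vx_i^{(t+1)}-\vx_i^{(t)}\|^2\le224(\Omega+\eta W).
\]
\end{restatable}

For example, with the Euclidean norm and subsets of the unit ball, the choices $\psi=\frac12\|\cdot\|_2^2$ and $\eta=\frac1{16nL}$ give regret at most $4B+16nL$ in every dimension. For the $\ell_1$ norm we use
\begin{equation}\label{eq:pnorm}
\psi(\vx)\defeq\frac{e}{2(p-1)}\|\vx\|_p^2,\qquad p\defeq1+\frac1{1+2\log d},\qquad\Omega\defeq3\|\cX\|_1^2\log(2d).
\end{equation}

\begin{restatable}[Detailed version of Theorem~\ref{thm:intro-upper}]{theorem}{thmmain}\label{thm:main}
Suppose that Assumption~\ref{ass:game} holds for the $\ell_1$ norm and all players follow \algo with the regularizer \eqref{eq:pnorm} and $\eta=\frac1{16nL}$. Then for every player $i$ and every $T\in\N$,
\[
\reg_i^T\le4B\|\cX\|_1+96\,nL\|\cX\|_1^2\log(2d).
\]
Moreover, the algorithm can be adapted, without changing its behavior in self-play, so that against adversarial utilities its regret exceeds this bound by at most $O(B\|\cX\|_1\sqrt{T\log(2d)})$.
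\end{restatable}

For the entropic regularizer on a simplex, $D^{(t)}$ is a Kullback--Leibler divergence. Theorem~\ref{thm:path} then recovers the rate of \citet{SP26} and \citet{HL26}.

\begin{restatable}[Normal-form games]{corollary}{cornfg}\label{cor:nfg}
Consider a normal-form game with payoffs in $[-1,1]$ and at most $d\ge2$ actions per player. If all players follow \algo with the entropic regularizer and $\eta=\frac1{16\sqrt n}$, then $\reg_i^T\le4+32\sqrt n\log d$ for all $i$ and $T$.
\end{restatable}

The regret remains constant when the players know neither $n$ nor $L$.

\begin{restatable}[Unknown $n$ and $L$]{proposition}{propfree}\label{prop:free}
There is a restarted version of \algo, tuned using only $B$ and $\Omega$, whose regret is $O(B\sqrt{\Omega T})$ against adversarial utilities and
\[
O\Big(B\sqrt\Omega+nL\Omega\sqrt{\log\big(2+nL\sqrt\Omega/B\big)}\Big)
\]
at every horizon when all players use it in a game satisfying Assumption~\ref{ass:game}.
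\end{restatable}

\subsection{Implementation and Iteration Complexity}

A round of \algo needs one maximization of $\langle\vth,\cdot\rangle-\psi$ over $\cX$ and one linear maximization to evaluate $\reg^t$. The second can be replaced by another call of the first kind, because the estimate defined by
\[
\eta\,\widehat{\reg}{}^t=\max_{\vx\in\cX}\big\{\eta\langle\vU^{(t+1)},\vx\rangle+\beta^{(t)}(\Omega-\psi(\vx))\big\}-\eta\sum_{s=1}^t\langle\vu^{(s)},\vx^{(s)}\rangle
\]
satisfies \eqref{eq:tol}. This oracle depends on $\psi$ and differs from the local proximal oracle of \citet{FALLKS22}. If only Euclidean projections are available, one can take $\psi=\frac d2\|\cdot\|_2^2$, which is $1$-strongly convex for the $\ell_1$ norm. By Theorem~\ref{thm:general}, two projections per round then give regret at most $4B\|\cX\|_1+16ndL\|\cX\|_1^2$.

Exact maximization is not needed. The next statement shows that accuracy of order $1/t^2$ in round $t$ is enough.

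\begin{restatable}[Approximate iterates]{proposition}{propapprox}\label{prop:approx}
In the setting of Theorem~\ref{thm:general}, suppose that in round $t$ each player plays a feasible point within distance $\epsilon^{(t)}$ of the exact maximizer, and runs the test with the regret of the points it played. If $\sum_{t\ge1}\epsilon^{(t)}\le\min\{\sqrt\Omega,\Omega/(\eta B)\}$, then every player's regret is at most $4\Omega/\eta+2W$ at every horizon.
\end{restatable}

\section{A Matching Lower Bound}\label{sec:lower}

We now show that Theorem~\ref{thm:main} is optimal in high dimension. The proofs are in Appendix~\ref{app:lower}.

\begin{restatable}[Detailed version of Theorem~\ref{thm:intro-lower}]{theorem}{thmlower}\label{thm:lower}
For every $\varepsilon>0$ there is $c_\varepsilon>0$ with the following property. Let $n\ge2$, $d\in\N$ and $B,L,R>0$ satisfy $d\ge(nLR/B)^{2+\varepsilon}$. Then there is a polytope $\cX\subseteq\R^d$ with $\|\cX\|_1=R$ such that, for every centralized procedure, some game on $\cX^n$ satisfies Assumption~\ref{ass:game} for the $\ell_1$ norm and has
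\[
\E\Big[\max_{i\in\range n}\ureg_i^T\Big]\ge c_\varepsilon\big(BR+nLR^2\log(2d)\big)\qquad\text{for all }T\ge d^2 .
\]
\end{restatable}

\subsection{The Hard Games}

The construction works for any norm and any convex compact set $\cX$. Its data are a margin $\gamma>0$ and hidden directions $\vv_1,\dots,\vv_K$ with $\|\vv_j\|_*\le1$. The following map converts a team's progress along the directions into weights. Its Lipschitz constant does not depend on $K$, which is what lets us avoid a logarithmic loss.

\begin{restatable}{lemma}{lemweights}\label{lem:weights}
For every $K\ge2$ there is a continuously differentiable map $\vw=(w_1,\dots,w_K):\R^K\to\R^K_{\ge0}$ with the following properties, where $\va=(a_1,\dots,a_K)$.
\begin{enumerate}[label=(\roman*),nosep]
\item $\|\vw(\va)\|_1\le3$ and $\|\vw(\va)-\vw(\va')\|_1\le12\|\va-\va'\|_\infty$.
\item $w_1(\va)\ge1/K$, and $w_{j+1}(\va)\ge1/K$ whenever $j<K$ and $a_j\ge6$.
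\item Suppose that $1\le k<K$ and $a_\ell\le1$ for all $\ell>k$. Then $\vw(\va)=\vw(a_1,\dots,a_k,1,\dots,1)$, and $w_j(\va)=0$ for $j>k+1$. Moreover, $w_{k+1}(\va)=0$ if $a_k\le5$; $w_k(\va)\ge1$ if $a_k\ge5$; and $w_{k+1}(\va)\ge1$ if $a_k\ge6$.
\end{enumerate}
\end{restatable}

Form two disjoint teams of $m\defeq\lfloor n/2\rfloor$ players. If $n$ is odd, the remaining player has utility zero. Set $\rho\defeq m\gamma$ and $\mu\defeq\min\{B,L\rho\}/1200$. For a player $i$, a team $I$ and $j\in\range K$, define the following functions of the joint profile:
\[
b_{ij}\defeq\frac{\langle\vv_j,\vx_i\rangle-\gamma}{\rho},\qquad
z_{ij}\defeq\tanh b_{ij},\qquad
S_j^I\defeq\sum_{i\in I}z_{ij},\qquad
a_j^I\defeq7+12S_j^I .
\]
If $i$ belongs to team $I$ and $J$ is the other team, let
\begin{equation}\label{eq:game}
u_i(\vx)\defeq-\mu\rho\sum_{j=1}^Kw_j(\va^J)\Big(z_{ij}\tanh S_j^I+6\log\cosh b_{ij}\Big).
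\end{equation}
The first term is modeled on Cournot competition: player $i$ supplies a quantity $z_{ij}$ at the price $-\tanh S_j^I$, so the team's total revenue is never positive. The second term ensures concavity. A strategy $\vx^*$ with $\langle\vv_j,\vx^*\rangle=\gamma$ for all $j$ earns exactly zero, whatever the others do.

\begin{restatable}{lemma}{lemvalid}\label{lem:valid}
The game \eqref{eq:game} satisfies Assumption~\ref{ass:game}.
\end{restatable}

\subsection{From Hidden Directions to Regret}

The game is hard when such an $\vx^*$ exists but an unseen direction cannot be guessed.

\begin{restatable}{proposition}{propchain}\label{prop:chain}
Let $n,K\ge2$, and let $\vv_1,\dots,\vv_K$ be independent random vectors with $\|\vv_j\|_*\le1$. Suppose that
\begin{enumerate}[label=(\alph*),nosep]
\item $\E\big[[\langle\vv_j,\vx\rangle-\gamma/4]^+\big]\le\gamma/(64K^3)$ for every $j$ and every fixed $\vx\in\cX$; and
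\item with probability at least $3/4$, some $\vx^*\in\cX$ has $\langle\vv_j,\vx^*\rangle=\gamma$ for all $j$.
\end{enumerate}
Then for every centralized procedure there is a realization of the directions for which, in the game \eqref{eq:game},
\[
\E\Big[\max_{i\in\range n}\ureg_i^T\Big]\ge10^{-7}K\gamma\min\{B,nL\gamma\}\qquad\text{for all }T\ge K^2 .
\]
\end{restatable}

In a suitable subset of the $\ell_1$ unit ball, random sign vectors satisfy (a) and (b) with $K$ of order $\gamma^{-2}\log d$. This yields Theorem~\ref{thm:lower}. The same proposition shows that the Euclidean bound $4B+16nL$ is optimal up to a constant factor in high dimension (Appendix~\ref{app:euclid}).

\section{Conclusions}

We gave uncoupled dynamics with constant individual regret in every convex game, and showed that in high dimension the optimal regret is $\Theta(B\|\cX\|_1+nL\|\cX\|_1^2\log(2d))$. In that regime, neither communication nor randomization helps by more than a constant factor.

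Two questions remain open. The first is the optimal regret in low dimension. There, applying Theorem~\ref{thm:lower} with a smaller value of $L$ gives only a lower bound of order $B\|\cX\|_1d^{1/(2+\varepsilon)}\log(2d)$. The second is whether $\sqrt n\log d$ is optimal in normal-form games. Our hard games are not multilinear, so they do not decide it.

\begin{thebibliography}{99}\small

\bibitem[Abbadi et al.(2026)]{ALM26}
O.~Abbadi, R.~Laraki, and P.~Mertikopoulos. Constant regret in general games via higher-order optimism. arXiv:2609.04113, 2026.

\bibitem[Anagnostides et al.(2022)]{AFKLLS22}
I.~Anagnostides, G.~Farina, C.~Kroer, C.-W.~Lee, H.~Luo, and T.~Sandholm. Uncoupled learning dynamics with $O(\log T)$ swap regret in multiplayer games. In \emph{NeurIPS}, 2022.

\bibitem[Ball et al.(1994)]{BCL94}
K.~Ball, E.~Carlen, and E.~Lieb. Sharp uniform convexity and smoothness inequalities for trace norms. \emph{Inventiones Mathematicae}, 115, 1994.

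\bibitem[Carmon et al.(2020)]{CDHS20}
Y.~Carmon, J.~Duchi, O.~Hinder, and A.~Sidford. Lower bounds for finding stationary points I. \emph{Mathematical Programming}, 184, 2020.

\bibitem[Chiang et al.(2012)]{CYL12}
C.-K.~Chiang, T.~Yang, C.-J.~Lee, M.~Mahdavi, C.-J.~Lu, R.~Jin, and S.~Zhu. Online optimization with gradual variations. In \emph{COLT}, 2012.

\bibitem[Dagan et al.(2026)]{DEEK26}
Y.~Dagan, N.~Eisen, L.~Erez, and T.~Koren. Optimistic Hedge in general-sum games: Fundamental limits and regret bounds via temporal approximation. arXiv:2611.07078, 2026.

\bibitem[Daskalakis et al.(2011)]{DDK11}
C.~Daskalakis, A.~Deckelbaum, and A.~Kim. Near-optimal no-regret algorithms for zero-sum games. In \emph{SODA}, 2011.

\bibitem[Daskalakis et al.(2021)]{DFG21}
C.~Daskalakis, M.~Fishelson, and N.~Golowich. Near-optimal no-regret learning in general games. In \emph{NeurIPS}, 2021.

\bibitem[Farina et al.(2022a)]{FALLKS22}
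G.~Farina, I.~Anagnostides, H.~Luo, C.-W.~Lee, C.~Kroer, and T.~Sandholm. Near-optimal no-regret learning dynamics for general convex games. In \emph{NeurIPS}, 2022. arXiv:2206.08742.

\bibitem[Farina et al.(2022b)]{FKLL22}
G.~Farina, C.~Kroer, C.-W.~Lee, and H.~Luo. Clairvoyant regret minimization: Equivalence with Nemirovski's conceptual prox method and extension to general convex games. arXiv preprint, 2022.

\bibitem[Giannopoulos and Hartzoulaki(2002)]{GH02}
A.~Giannopoulos and M.~Hartzoulaki. Random spaces generated by vertices of the cube. \emph{Discrete \& Computational Geometry}, 28, 2002.

\bibitem[Ha(2026)]{Ha26}
J.~Ha. A horizon-independent regret bound for optimistic Hedge in general-sum games. arXiv:2609.22839, 2026.

\bibitem[Ha and Luo(2026)]{HL26}
J.~Ha and H.~Luo. Cautiously adaptive optimistic Hedge in general-sum games: Constant regret and (doubly) exponential improvement. arXiv:2611.41020, 2026.

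\bibitem[Hsieh et al.(2021)]{HAM21}
Y.-G.~Hsieh, K.~Antonakopoulos, and P.~Mertikopoulos. Adaptive learning in continuous games: Optimal regret bounds and convergence to Nash equilibrium. In \emph{COLT}, 2021.

\bibitem[Hsieh et al.(2022)]{HACM22}
Y.-G.~Hsieh, K.~Antonakopoulos, V.~Cevher, and P.~Mertikopoulos. No-regret learning in games with noisy feedback: Faster rates and adaptivity via learning rate separation. In \emph{NeurIPS}, 2022.

\bibitem[Litvak et al.(2005)]{LPRT05}
A.~Litvak, A.~Pajor, M.~Rudelson, and N.~Tomczak-Jaegermann. Smallest singular value of random matrices and geometry of random polytopes. \emph{Advances in Mathematics}, 195, 2005.

\bibitem[Liu et al.(2026)]{LFO26}
M.~Liu, G.~Farina, and A.~Ozdaglar. Constant individual regret in general games. arXiv:2608.31166, 2026.

\bibitem[Nemirovski and Yudin(1983)]{NY83}
A.~Nemirovski and D.~Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

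\bibitem[Piliouras et al.(2022)]{PSS22}
G.~Piliouras, R.~Sim, and S.~Skoulakis. Beyond time-average convergence: Near-optimal uncoupled online learning via clairvoyant multiplicative weights update. In \emph{NeurIPS}, 2022.

\bibitem[Rakhlin and Sridharan(2013)]{RS13}
A.~Rakhlin and K.~Sridharan. Optimization, learning, and games with predictable sequences. In \emph{NeurIPS}, 2013.

\bibitem[Shalev-Shwartz(2012)]{SS12}
S.~Shalev-Shwartz. Online learning and online convex optimization. \emph{Foundations and Trends in Machine Learning}, 4(2), 2012.

\bibitem[Soleymani and Piliouras(2026)]{SP26}
A.~Soleymani and G.~Piliouras. Multiplicative optimism for constant regret in games. arXiv:2609.21976, 2026.

\bibitem[Soleymani et al.(2025a)]{SPF25a}
A.~Soleymani, G.~Piliouras, and G.~Farina. Faster rates for no-regret learning in general games via cautious optimism. In \emph{STOC}, 2025.

\bibitem[Soleymani et al.(2025b)]{SPF25b}
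A.~Soleymani, G.~Piliouras, and G.~Farina. Cautious optimism: A meta-algorithm for near-constant regret in general games. arXiv:2506.05005, 2025.

\bibitem[Syrgkanis et al.(2015)]{SALS15}
V.~Syrgkanis, A.~Agarwal, H.~Luo, and R.~Schapire. Fast convergence of regularized learning in games. In \emph{NeurIPS}, 2015.

\bibitem[Tsuchiya(2026)]{Tsu26}
T.~Tsuchiya. Minimax optimal regret in matrix games. arXiv:2611.31149, 2026.

\bibitem[Woodworth and Srebro(2016)]{WS16}
B.~Woodworth and N.~Srebro. Tight complexity bounds for optimizing composite objectives. In \emph{NeurIPS}, 2016.

\end{thebibliography}

\appendix

\section{Omitted Proofs from Section~\ref{sec:upper}}\label{app:upper}

Each statement is repeated before its proof. The first two subsections concern a single learner, so there we write time as a subscript and abbreviate
\[
\vg_t\defeq\eta\vu^{(t)},\quad
\vG_t\defeq\sum_{s=1}^t\vg_s,\quad
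\vd_t\defeq\vx_{t+1}-\vx_t,\quad
R_t\defeq\eta\reg^t,\quad
\omega\defeq\eta W,
\]
with $\vg_0=\vG_0=\bm0$ and $R_0=0$. Thus $\vth_t=\vG_{t-1}/\beta_t+\vg_{t-1}$. We also set $e_1\defeq\omega$ and $e_t\defeq\|\vg_t-\vg_{t-1}\|_*^2$ for $t\ge2$, so that $Z^T=\Omega+\sum_{t=1}^Te_t$. The test, with the tolerance \eqref{eq:tol}, guarantees that
\begin{align}
\beta_{t+1}=\beta_t&\implies R_t\ge-3\Omega\beta_t,\label{eq:hold}\\
\beta_{t+1}>\beta_t\text{ and }\beta_t\text{ is a power of two}&\implies R_t<\Omega-2\Omega\beta_t.\label{eq:go}
\end{align}

\subsection{The Two-Sided Regret Bound}

\propregret*
\begin{proof}
We prove $R_t\ge-3(\Omega+\omega)\beta_{t+1}$ by induction. It holds for $t=0$. If $\beta_{t+1}=\beta_t$, it follows from \eqref{eq:hold}. Otherwise $\beta_{t+1}=\beta_t+1$, and
\[
R_t\ge R_{t-1}-\omega\ge-3(\Omega+\omega)\beta_t-\omega\ge-3(\Omega+\omega)\beta_{t+1}.
\]

For the upper bound, let $\phi(\vth)\defeq\max_{\vx\in\cX}\{\langle\vth,\vx\rangle-\psi(\vx)\}$ and
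\[
P_t\defeq\beta_{t+1}\,\phi(\vG_t/\beta_{t+1})-\sum_{s=1}^t\langle\vg_s,\vx_s\rangle .
\]
Note that $\beta\phi(\vG/\beta)=\max_{\vx}\{\langle\vG,\vx\rangle-\beta\psi(\vx)\}$. Since $0\le\psi\le\Omega$, this is nonincreasing in $\beta$, and
\begin{equation}\label{eq:sandwich}
P_t\le R_t\le P_t+\Omega\beta_{t+1}\qquad(t\ge0).
\end{equation}
Fix $t\ge1$ and put $\bm\zeta\defeq\vG_{t-1}/\beta_t$. Then
\begin{align*}
P_t-P_{t-1}
&\le\beta_t\big(\phi(\bm\zeta+\vg_t/\beta_t)-\phi(\bm\zeta)\big)-\langle\vg_t,\vx_t\rangle\\
&\le\phi(\bm\zeta+\vg_t)-\phi(\bm\zeta)-\langle\vg_t,\vx_t\rangle\\
&\le\max_{\vx\in\cX}\big\{\langle\bm\zeta+\vg_t,\vx-\vx_t\rangle-\psi(\vx)+\psi(\vx_t)\big\}\\
&\le\max_{\vx\in\cX}\big\{\langle\vg_t-\vg_{t-1},\vx-\vx_t\rangle-\tfrac12\|\vx-\vx_t\|^2\big\}\le e_t .
\end{align*}
The first line uses $\beta_{t+1}\ge\beta_t$. The second uses the convexity of $\phi$ and $\beta_t\ge1$. The third uses $\phi(\bm\zeta)\ge\langle\bm\zeta,\vx_t\rangle-\psi(\vx_t)$. The fourth is \eqref{eq:sc} with $\vth_t=\bm\zeta+\vg_{t-1}$. The final inequality follows from the definition of $W$ when $t=1$, and from Young's inequality when $t\ge2$.

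If $\beta_{T+1}=1$, then \eqref{eq:sandwich} and $P_0\le0$ give $R_T\le\Omega+\sum_{t\le T}e_t=Z^T$. Otherwise, let $s\le T$ be the last round in which the counter increased from a power of two. Then $\beta_{T+1}\le2\beta_s$, so \eqref{eq:sandwich} and \eqref{eq:go} give
\[
R_T\le P_s+\sum_{t=s+1}^Te_t+2\Omega\beta_s\le R_s+2\Omega\beta_s+\sum_{t=s+1}^Te_t\le Z^T.\qedhere
\]
\end{proof}

\subsection{The Path Length of One Learner}

\lemstep*
\begin{proof}
By \eqref{eq:sc} at time $t+1$, the quantity $D_t'\defeq\psi(\vx_t)-\psi(\vx_{t+1})+\langle\vth_{t+1},\vd_t\rangle$ is nonnegative. As $\beta_t\ge1$,
\[
D_t\le D_t+\Big(1-\frac1{\beta_t}\Big)D_t'
=\frac{\psi(\vx_{t+1})-\psi(\vx_t)}{\beta_t}+\Big\langle\Big(1-\frac1{\beta_t}\Big)\vth_{t+1}-\vth_t,\ \vd_t\Big\rangle .
\]
Substituting $\vth_{t+1}=\vG_t/\beta_{t+1}+\vg_t$ and $\vth_t=(\vG_t-\vg_t)/\beta_t+\vg_{t-1}$ gives
\[
\Big(1-\frac1{\beta_t}\Big)\vth_{t+1}-\vth_t=-\frac{1+\beta_{t+1}-\beta_t}{\beta_t\beta_{t+1}}\,\vG_t+\vg_t-\vg_{t-1}.
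\]
It remains to note that $A_t-A_{t-1}=\langle\vg_t,\vx_t\rangle-\langle\vG_t,\vx_{t+1}\rangle+\langle\vG_{t-1},\vx_t\rangle=-\langle\vG_t,\vd_t\rangle$.
\end{proof}

\thmpath*
\begin{proof}
The first inequality is \eqref{eq:sc}. For the second, write $Z\defeq Z^T$, and note that $Z\ge\Omega+\omega$ and $Z\ge Z^t$ for $t\le T$.

\emph{Step 1: bounds on $A_t$.} For every $\vx\in\cX$, the optimality of $\vx_{t+1}$ gives $\langle\vG_t/\beta_{t+1}+\vg_t,\vx-\vx_{t+1}\rangle\le\Omega$. Therefore
\[
0\le A_t+R_t=\max_{\vx\in\cX}\langle\vG_t,\vx-\vx_{t+1}\rangle\le(\Omega+\omega)\beta_{t+1}.
\]
Combining this with Proposition~\ref{prop:regret}, we obtain
\begin{equation}\label{eq:A}
-Z\le A_t\le4Z\beta_{t+1}\qquad(0\le t\le T).
\end{equation}

\emph{Step 2: sums over an interval.} The weights $c_t\defeq1/(\beta_t\beta_{t+1})$ are nonincreasing and satisfy $(c_t-c_{t+1})\beta_{t+1}=1/\beta_t-1/\beta_{t+2}$. For $1\le p\le q\le T$, summation by parts and \eqref{eq:A} give
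\begin{align}
\sum_{t=p}^qc_t(A_t-A_{t-1})
&=-c_pA_{p-1}+\sum_{t=p}^{q-1}(c_t-c_{t+1})A_t+c_qA_q\notag\\
&\le\frac Z{\beta_p}+4Z\Bigg(\sum_{t=p}^{q-1}\Big(\frac1{\beta_t}-\frac1{\beta_{t+2}}\Big)+\frac1{\beta_q}\Bigg)\notag\\
&=\frac Z{\beta_p}+4Z\Big(\frac1{\beta_p}+\frac1{\beta_{p+1}}-\frac1{\beta_{q+1}}\Big)\le\frac{9Z}{\beta_p}.\label{eq:interval}
\end{align}
For each $k\ge0$, consider the rounds $t\le T$ with $\beta_{t+1}=\beta_t+1$ and $2^k\le\beta_t<2^{k+1}$. If there are any, they form an interval whose first round $p$ has $\beta_p=2^k$. Applying \eqref{eq:interval} to $[1,T]$ and to each of these intervals yields
\begin{equation}\label{eq:Asum}
\sum_{t=1}^T(1+\beta_{t+1}-\beta_t)\,c_t(A_t-A_{t-1})\le9Z\Big(1+\sum_{k\ge0}2^{-k}\Big)=27Z .
\end{equation}

\emph{Step 3: the other two terms.} Since $0\le\psi\le\Omega$ and $1/\beta_t$ is nonincreasing with $\beta_1=1$, summation by parts gives $\sum_{t=1}^T(\psi(\vx_{t+1})-\psi(\vx_t))/\beta_t\le\Omega$. Moreover,
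\[
\langle\vg_t-\vg_{t-1},\vd_t\rangle\le e_t+\tfrac14\|\vd_t\|^2\le e_t+\tfrac12D_t,
\]
by the definition of $W$ when $t=1$ and by Young's inequality when $t\ge2$. Summing Lemma~\ref{lem:step} over $t$ and using \eqref{eq:Asum}, we conclude that
\[
\frac12\sum_{t=1}^TD_t\le\Omega+27Z+\sum_{t=1}^Te_t=28Z.\qedhere
\]
\end{proof}

\subsection{Main Result: Proofs of Theorems~\ref{thm:general} and~\ref{thm:main}}

From here on, subscripts again denote players.

\thmgeneral*
\begin{proof}
Fix $T$ and let $Z\defeq\max_jZ_j^T$. By smoothness, the Cauchy--Schwarz inequality and Theorem~\ref{thm:path},
\begin{equation}\label{eq:close}
\sum_{t=1}^{T-1}\|\vu_i^{(t+1)}-\vu_i^{(t)}\|_*^2\le nL^2\sum_{j=1}^n\sum_{t=1}^{T-1}\|\vx_j^{(t+1)}-\vx_j^{(t)}\|^2\le112\,n^2L^2Z
\end{equation}
for every $i$. Since $112\eta^2n^2L^2\le1/2$, we get $Z\le\Omega+\eta W+Z/2$, that is, $Z\le2(\Omega+\eta W)$. The remaining claims follow from Proposition~\ref{prop:regret} and Theorem~\ref{thm:path}.
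\end{proof}

\thmmain*
\begin{proof}
For $1<p\le2$, the function $\frac1{2(p-1)}\|\cdot\|_p^2$ is $1$-strongly convex for the $\ell_p$ norm \citep{BCL94}. For the value of $p$ in \eqref{eq:pnorm},
\[
\|\vx\|_p^2\le\|\vx\|_1^2\le d^{2(p-1)}\|\vx\|_p^2\le e\|\vx\|_p^2 .
\]
Hence $\psi$ is $1$-strongly convex for the $\ell_1$ norm, and $0\le\psi\le\frac e2(1+2\log d)\|\cX\|_1^2\le\Omega$. Theorem~\ref{thm:general} with $W=2B\|\cX\|_1$ gives the first claim.

For the second claim we use a switching rule, as \citet{FALLKS22} do. Player $i$ abandons \algo after the first round $\tau$ with $Z_i^\tau>2(\Omega+\eta W)$. By Theorem~\ref{thm:general}, this never happens in self-play. After round $\tau$ the player runs ordinary FTRL with regularizer $\psi$ and the doubling trick, which has regret $O(B\sqrt{\Omega T})$ against any utilities of dual norm at most $B$ \citep{SS12}. By Proposition~\ref{prop:regret}, the rounds before $\tau$ contribute at most $2\Omega/\eta+2W$. Round $\tau$ contributes at most $W$. The claim follows because regret is subadditive over consecutive intervals.
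\end{proof}

\cornfg*
\begin{proof}
Take $\psi(\vx)=\log d_i+\sum_r\vx[r]\log\vx[r]$, which is $1$-strongly convex on the simplex for the $\ell_1$ norm, with $\Omega=\log d$ and $W=2$. As $\vx_i^{(t)}[r]$ is proportional to $\exp(\vth_i^{(t)}[r])$, we have $D_i^{(t)}=\mathrm{KL}(\vx_i^{(t+1)}\,\|\,\vx_i^{(t)})$. Pinsker's inequality and the additivity of KL divergence over products give
\[
\|\vu_i^{(t+1)}-\vu_i^{(t)}\|_\infty^2\le\Big\|\bigotimes_{j\ne i}\vx_j^{(t+1)}-\bigotimes_{j\ne i}\vx_j^{(t)}\Big\|_1^2\le2\sum_{j\ne i}D_j^{(t)} .
\]
By Theorem~\ref{thm:path}, the left side of \eqref{eq:close} is therefore at most $112nZ$. Since $112\eta^2n\le1/2$, we again get $Z\le2(\Omega+\eta W)$, and Proposition~\ref{prop:regret} completes the proof.
\end{proof}

\subsection{Unknown Parameters and Approximate Iterates}

\propfree*
\begin{proof}
Each player proceeds in its own epochs $k=0,1,\dots$. In epoch $k$ it runs a fresh copy of \algo with $\eta_k\defeq2^{-k}\sqrt\Omega/B$. The epoch ends as soon as the sum of $\|\vu^{(t+1)}-\vu^{(t)}\|_*^2$ over consecutive rounds of the epoch exceeds $\Omega/\eta_k^2=4^kB^2$.

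We may take $W=3B\sqrt\Omega$. One round adds at most $4B^2$ to the sum, so throughout every epoch the current copy has $Z\le\Omega+3\Omega+5\Omega=9\Omega$. Consider a player who is in epoch $k$ in round $T$. By Proposition~\ref{prop:regret}, its regret is at most
\[
\sum_{\ell=0}^k\frac{9\Omega}{\eta_\ell}\le18\cdot2^kB\sqrt\Omega .
\]
A restart adds at most $\diam(\cX)^2\le8\Omega$ to its second-order path length, so by Theorem~\ref{thm:path} that path length is at most $1016(k+1)\Omega$. If $k\ge1$, then epoch $k-1$ has ended, and so $\sum_{t<T}\|\vu^{(t+1)}-\vu^{(t)}\|_*^2>4^{k-1}B^2$.

Against any utilities this sum is at most $4B^2T$. Hence $2^k\le4\sqrt T$, which gives the adversarial bound. In self-play, let $k$ be the largest epoch index of any player in round $T$. If $k\ge1$, the first inequality of \eqref{eq:close} gives $4^{k-1}B^2<1016\,n^2L^2(k+1)\Omega$. With $\lambda\defeq nL\sqrt\Omega/B$, this reads $4^k/(k+1)<4064\lambda^2$. In all cases $2^k=O(1+\lambda\sqrt{\log(2+\lambda)})$, which gives the self-play bound.
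\end{proof}

\propapprox*
\begin{proof}
Let $\vx_i^{(t)}$ be the exact maximizers and $\hat\vx_i^{(t)}$ the points played. On the observed utilities, the regrets of these two sequences differ by at most $B\sum_t\epsilon^{(t)}\le\Omega/\eta$. The exact sequence is therefore a run of \algo with an estimate satisfying \eqref{eq:tol}. Let $Z\defeq\max_iZ_i^T$. By Theorem~\ref{thm:path} and the inequality $(a+b)^2\le\frac87a^2+8b^2$,
\[
\sum_{t=1}^{T-1}\|\hat\vx_i^{(t+1)}-\hat\vx_i^{(t)}\|^2\le128Z+8\sum_{t\ge1}\big(\epsilon^{(t)}+\epsilon^{(t+1)}\big)^2\le128Z+32\Omega .
\]
The first inequality of \eqref{eq:close}, applied to the points played, gives $Z\le\Omega+\eta W+Z/2+\Omega/8$. Thus $Z\le\frac94\Omega+2\eta W$. The regret of the points played is at most $(Z+\Omega)/\eta\le4\Omega/\eta+2W$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:lower}}\label{app:lower}

\subsection{Properties of the Hard Games}

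\lemweights*
\begin{proof}
For $j\in\range K$, define
\[
\tilde f_j(\va)\defeq\big[\min\{a_j,4\}-\max\{2,a_{j+1},\dots,a_K\}-1\big]^+\in[0,1].
\]
If $\tilde f_j(\va)>0$, then $a_j>3$ and $a_\ell<3$ for all $\ell>j$. So at most one $\tilde f_j$ is nonzero at any point. Each $\tilde f_j$ is $2$-Lipschitz for the $\ell_\infty$ norm, and hence
\[
\sum_j\tilde f_j(\va)\le1,\qquad\sum_j|\tilde f_j(\va)-\tilde f_j(\va')|\le4\|\va-\va'\|_\infty .
\]
Let $f_j(\va)\defeq\E[\tilde f_j(\va+\bm\xi)]$, where $\bm\xi$ has a smooth density supported in $[-1,1]^K$. The functions $f_j$ are smooth and satisfy the same two inequalities. Let $s:\R\to[0,1]$ be continuously differentiable and $2$-Lipschitz, with $s=0$ on $(-\infty,5]$ and $s=1$ on $[6,\infty)$. Set
\[
w_1(\va)\defeq f_1(\va)+\frac1K,\qquad
w_{j+1}(\va)\defeq f_{j+1}(\va)+\Big(f_j(\va)+\frac1K\Big)s(a_j)\quad(1\le j<K).
\]
Then $\|\vw\|_1\le3$, and the Lipschitz constant is at most $4+4+2\cdot2=12$. This proves (i), and (ii) is immediate.

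Under the hypothesis of (iii), we have $a_\ell+\xi_\ell\le2$ for all $\ell>k$. Hence $f_1(\va),\dots,f_k(\va)$ do not depend on the values of these coordinates, and $f_\ell(\va)=s(a_\ell)=0$ for $\ell>k$. This gives the first two claims of (iii), as well as $w_{k+1}(\va)=(f_k(\va)+1/K)s(a_k)$. The other three claims follow because $f_k(\va)=1$ when $a_k\ge5$.
\end{proof}

\lemvalid*
\begin{proof}
The utilities are continuously differentiable. Fix a player $i$ in team $I$. The weights $w_j(\va^J)$ do not depend on $\vx_i$. With the other players fixed, $-z_{ij}\tanh S_j^I-6\log\cosh b_{ij}$ is a function of $b_{ij}$ alone, and its derivative is $q(z_{ij},S_j^I)$, where
\[
q(z,S)\defeq-(1-z^2)(\tanh S+z\tanh'S)-6z .
\]
The partial derivatives of $q$ are
\[
\partial_zq=2z(\tanh S+z\tanh'S)-(1-z^2)\tanh'S-6,\qquad
\partial_Sq=-(1-z^2)(\tanh'S+z\tanh''S).
\]
Since $|\tanh|\le1$, $0\le\tanh'\le1$ and $|\tanh''|\le1$, on $[-1,1]\times\R$ we have
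\[
|q|\le8,\qquad-11\le\partial_zq\le-2,\qquad|\partial_Sq|\le2 .
\]
The second derivative with respect to $b_{ij}$ is $(1-z_{ij}^2)(\partial_zq+\partial_Sq)\le0$. As $b_{ij}$ is affine in $\vx_i$ and the weights are nonnegative, $u_i$ is concave in $\vx_i$. Its gradient is
\begin{equation}\label{eq:grad}
\nabla_{\vx_i}u_i(\vx)=\mu\sum_{j=1}^Kw_j(\va^J)\,q(z_{ij},S_j^I)\,\vv_j,
\end{equation}
which has dual norm at most $24\mu\le B$.

Finally, take two profiles and let $\Delta\defeq\rho^{-1}\sum_{\ell=1}^n\|\vx_\ell-\vx_\ell'\|$. Between them, each $z_{ij}$ and each $S_j^I$ changes by at most $\Delta$, and each $a_j^J$ by at most $12\Delta$. By Lemma~\ref{lem:weights}(i), the gradient \eqref{eq:grad} changes in dual norm by at most
\[
\mu\,(8\cdot12\cdot12+3\cdot13)\,\Delta\le1200\mu\Delta\le L\sum_{\ell=1}^n\|\vx_\ell-\vx_\ell'\|.\qedhere
\]
\end{proof}

\subsection{Uncovering the Directions One at a Time}

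\propchain*
\begin{proof}
\emph{Step 1: an unseen direction shows no progress.} Fix a joint profile, a team $I$ and an index $\ell$. Let
\[
Y\defeq\frac1{m\gamma}\sum_{i\in I}[\langle\vv_\ell,\vx_i\rangle-\gamma/4]^+ .
\]
The function $\tanh$ is odd, increasing, $1$-Lipschitz, and concave on $[0,\infty)$. Hence
\[
S_\ell^I\le-m\tanh\frac3{4m}+Y\le-\tanh\frac34+Y\le-\frac58+Y .
\]
By (a) and Markov's inequality,
\begin{equation}\label{eq:unseen}
\Pr[a_\ell^I>1]=\Pr[S_\ell^I>-1/2]\le\Pr[Y>1/8]\le\frac1{8K^3}.
\end{equation}

\emph{Step 2: a simulated run.} Fix the random seed of the procedure. We run the procedure with modified feedback while maintaining an index $k^{(t)}$, starting from $k^{(1)}=1$. In round $t$, write $k=k^{(t)}$. The values and gradients are computed from \eqref{eq:game} and \eqref{eq:grad}, except that for both teams $J$ the weights $\vw(\va^J)$ are replaced by $\vw(a_1^J,\dots,a_k^J,1,\dots,1)$. If $k<K$ and some team $I$ has $a_k^I>5$, we call the round a \emph{discovery} and set $k^{(t+1)}=k+1$. Otherwise $k^{(t+1)}=k$.

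The index $k^{(t+1)}$ is a function of $\vx^{(t)}$, $k^{(t)}$ and $\vv_{k^{(t)}}$. By Lemma~\ref{lem:weights}(iii), the modified weights vanish beyond index $k^{(t+1)}$, so the modified feedback involves no direction beyond $\vv_{k^{(t+1)}}$. It follows by induction on $t$ that, for each $\ell$, the vectors $\vv_1,\dots,\vv_{\ell-1}$ determine whether $k^{(t)}<\ell$ and, if so, also determine $\vx^{(1)},\dots,\vx^{(t)}$ and $k^{(t)}$.

Since $\vv_\ell$ is independent of these vectors, \eqref{eq:unseen} bounds by $1/(8K^3)$ the probability that $k^{(t)}<\ell$ and $a_\ell^I>1$ in round $t$. A union bound shows that the event
\[
\mathcal E\defeq\big\{\text{in every round }t\le K^2,\ a_\ell^I\le1\text{ for both teams }I\text{ and all }\ell>k^{(t)}\big\}
\]
has probability at least $3/4$. On $\mathcal E$, the modified weights equal the true weights, by Lemma~\ref{lem:weights}(iii) if $k^{(t)}<K$ and trivially otherwise. The simulated run then coincides with the real run for $K^2$ rounds.

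\emph{Step 3: the cost of a round.} Suppose that a point $\vx^*$ as in (b) exists. Then $u_i(\vx^*,\vx_{-i})=0$ for all $i$ and $\vx_{-i}$. At any profile, the total gain of the $2m$ team players from unilaterally deviating to $\vx^*$ is therefore
\begin{equation}\label{eq:cost}
-\sum_iu_i(\vx)\ge\mu\rho\,C(\vx),\qquad
C(\vx)\defeq\sum_{(I,J)}\sum_{j=1}^Kw_j(\va^J)\,S_j^I\tanh S_j^I,
\end{equation}
where $(I,J)$ ranges over the two orderings of the teams. Every term of $C$ is nonnegative. Moreover, $a_j^I\le6$ means $S_j^I\le-1/12$, which implies $S_j^I\tanh S_j^I\ge1/150$. Now assume $\mathcal E$, and consider a round $t\le K^2$ with $k\defeq k^{(t)}<K$.

We first claim that $C(\vx^{(t)})\ge1/(150K)$. Let $j$ be the least index at which both teams have $a_j\le6$. It exists because $k+1$ is such an index. Either $j=1$, or some team has $a_{j-1}>6$. In both cases, Lemma~\ref{lem:weights}(ii) gives a team $J$ with $w_j(\va^J)\ge1/K$. The other team $I$ has $a_j^I\le6$, which proves the claim.

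Next we claim that $C(\vx^{(t)})\ge1/150$ if the round is a discovery. Let $J$ be a team with $a_k^J>5$ and let $I$ be the other team. By Lemma~\ref{lem:weights}(iii), $w_k(\va^J)\ge1$, so the claim holds if $a_k^I\le6$. If instead $a_k^I>6$, the same lemma gives $w_{k+1}(\va^I)\ge1$, and the claim holds because $a_{k+1}^J\le1$.

During the first $K^2$ rounds, either $K-1$ discoveries occur or $k^{(t)}<K$ throughout. In both cases,
\begin{equation}\label{eq:total}
\sum_{t=1}^{K^2}C(\vx^{(t)})\ge\frac{K-1}{150}\ge\frac K{300}.
\end{equation}

\emph{Step 4: fixing the game.} With probability at least $1/2$ over the seed and the directions, $\mathcal E$ holds and $\vx^*$ exists. Hence there is a realization of the directions for which $\vx^*$ exists and $\mathcal E$ has probability at least $1/2$ over the seed. In this game, averaging \eqref{eq:cost} over the $2m$ team players shows that, for every seed,
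\[
\max_i\ureg_i^T\ge\frac{\mu\gamma}2\sum_{t=1}^TC(\vx^{(t)})\ge0 .
\]
By \eqref{eq:total}, the expectation is at least $\mu\gamma K/1200$ for all $T\ge K^2$. Since $m\ge n/3$, we have $\mu\ge\min\{B,nL\gamma\}/3600$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\thmlower*
\begin{proof}
Dividing all strategies by $R$ replaces $(B,L,R)$ by $(BR,LR^2,1)$ and preserves regret. So assume $R=1$, and put $\kappa\defeq nL/B$. We prove a lower bound of $B$ for all $d$, and a lower bound of order $nL\log d$ for $d\ge d_0$, where $d_0$ and the implied constant depend only on $\varepsilon$. Taking the better of the two constructions proves the theorem, because for $d<d_0$ we have $\kappa\le d_0$ and so $nL\log(2d)\le Bd_0\log(2d_0)$.

\emph{The bound $B$.} Let $\cX$ be the $\ell_1$ unit ball. Let $u_1(\vx)=\pm B\vx_1[1]$ with a uniformly random sign, and let all other utilities be zero. Player 1 can earn $B$ in every round, never earns more, and earns zero in expectation in the first round. For one of the two signs, its expected regret is therefore at least $B$ at every horizon.

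\emph{Parameters for the second bound.} Let $\alpha\defeq\varepsilon/(4+2\varepsilon)$, so that $\kappa^2\le d^{1-2\alpha}$. Set
\[
h\defeq\lceil\kappa^2\rceil,\quad
N\defeq\lfloor\alpha\log_{11}d\rfloor,\quad
K\defeq Nh,\quad
\gamma\defeq\frac1{4\sqrt h},\quad
M\defeq\Big\lceil\frac{32}{\gamma^2}\log\frac{64K^3}\gamma\Big\rceil .
\]
Since $h\le2d^{1-2\alpha}$, both $M$ and $K\log(3/\gamma)$ are $O(d^{1-2\alpha}\log^2d)$. We can therefore choose $d_0$, depending only on $\varepsilon$, such that for $d\ge d_0$,
\begin{equation}\label{eq:params}
N\ge2,\qquad d^{1-\alpha}\ge2M,\qquad d^{1-\alpha}\ge8\big(K\log(3/\gamma)+\log4\big).
\end{equation}
In particular, $M\le d$ and $2\le K\le d$. Let
\[
\cX\defeq\{\vx\in\R^d:\|\vx\|_1\le1,\ \|\vx\|_\infty\le1/M\},
\]
and let $\vv_1,\dots,\vv_K$ be independent and uniform on $\{-1,1\}^d$. We verify the hypotheses of Proposition~\ref{prop:chain}.

\emph{Hypothesis (a).} Every $\vx\in\cX$ has $\langle\vv_j,\vx\rangle\le1$ and $\|\vx\|_2^2\le1/M$. By Hoeffding's inequality,
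\[
\E\big[[\langle\vv_j,\vx\rangle-\gamma/4]^+\big]\le\Pr[\langle\vv_j,\vx\rangle>\gamma/4]\le e^{-M\gamma^2/32}\le\frac\gamma{64K^3}.
\]

\emph{Hypothesis (b).} Let $\mathbf V$ be the $K\times d$ matrix with rows $\vv_j$, and let $\sigma(\vy)\defeq\max_{\vx\in\cX}\langle\vy,\mathbf V\vx\rangle$. If $\gamma\bm1$ lies outside the convex compact set $\mathbf V\cX$, then separation gives a vector $\vy$ with $\|\vy\|_1=1$ and $\sigma(\vy)<\gamma\langle\vy,\bm1\rangle\le\gamma$. It thus suffices to show that, with probability at least $3/4$, we have $\sigma\ge\gamma$ on the $\ell_1$ unit sphere.

Fix $\vy$ on this sphere, and split it into $N$ blocks $\vy_1,\dots,\vy_N$ of length $h$. Let $\bm\xi$ be uniform on $\{-1,1\}^K$ and split in the same way. The variable $X_b\defeq\langle\bm\xi_b,\vy_b\rangle$ is symmetric, with $\E X_b^2=\|\vy_b\|_2^2$ and $\E X_b^4\le3\|\vy_b\|_2^4$. The Paley--Zygmund inequality applied to $X_b^2$ gives
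\[
\Pr\big[X_b\ge\tfrac12\|\vy_b\|_2\big]\ge\frac12\cdot\frac9{16}\cdot\frac13>\frac1{11},
\]
and this bound is trivial if $\vy_b=\bm0$. The blocks are independent and $\|\vy_b\|_2\ge\|\vy_b\|_1/\sqrt h$. Hence
\[
\Pr[\langle\bm\xi,\vy\rangle\ge2\gamma]\ge11^{-N}\ge d^{-\alpha}.
\]
The columns of $\mathbf V$ are $d$ independent copies of $\bm\xi$. By the Chernoff bound, except with probability $\exp(-d^{1-\alpha}/8)$, at least $d^{1-\alpha}/2\ge M$ of them have inner product at least $2\gamma$ with $\vy$. Putting weight $1/M$ on $M$ such columns gives a point of $\cX$, so $\sigma(\vy)\ge2\gamma$.

The $\ell_1$ unit sphere has a $\gamma$-net of size at most $(3/\gamma)^K$. By \eqref{eq:params} and a union bound, with probability at least $3/4$ we have $\sigma\ge2\gamma$ on the net. Since $\|\mathbf V\vx\|_\infty\le1$ on $\cX$, the function $\sigma$ is $1$-Lipschitz for the $\ell_1$ norm. On this event, $\sigma\ge\gamma$ on the whole sphere, which proves (b).

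\emph{Conclusion.} Lemma~\ref{lem:valid} and Proposition~\ref{prop:chain} now give a game satisfying Assumption~\ref{ass:game} in which, for all $T\ge d^2\ge K^2$,
\[
\E\Big[\max_i\ureg_i^T\Big]\ge10^{-7}N\min\Big\{\frac{B\sqrt h}4,\frac{nL}{16}\Big\}=\frac{10^{-7}}{16}\,NnL .
\]
The equality uses $B\sqrt h\ge B\kappa=nL$. As $N\ge\frac\alpha2\log_{11}d$, the proof is complete.
\end{proof}

\subsection{The Euclidean Case}\label{app:euclid}

Let $n\ge2$, let the norm be Euclidean, and let $\cX$ be the unit ball of $\R^d$. Take $K\defeq\lceil(nL/B)^2\rceil+1$ and $\gamma\defeq1/(2\sqrt K)$, and let the $\vv_j$ be independent and uniform on $\{\pm d^{-1/2}\}^d$. By Hoeffding's inequality, the expectation in hypothesis (a) is at most $e^{-d\gamma^2/32}$, so (a) holds for large $d$.

The matrix $\mathbf V$ with rows $\vv_j$ satisfies $\mathbf V\mathbf V^\top\to\mathbf I$ in probability as $d\to\infty$. For large $d$ we therefore have $\mathbf V\mathbf V^\top\succeq\frac14\mathbf I$ with probability at least $3/4$. On this event, the point $\vx^*\defeq\gamma\mathbf V^\top(\mathbf V\mathbf V^\top)^{-1}\bm1$ satisfies $\mathbf V\vx^*=\gamma\bm1$ and $\|\vx^*\|_2^2\le4\gamma^2K=1$, which gives (b).

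Proposition~\ref{prop:chain} yields the lower bound $10^{-7}\min\{B\sqrt K/2,\,nL/4\}=10^{-7}nL/4$. The linear game in the proof of Theorem~\ref{thm:lower} yields the lower bound $B$ on this set as well. For all sufficiently large $d$, the optimal regret on the Euclidean unit ball is thus $\Theta(B+nL)$.

\end{document}
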